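\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PId}{P_{\mathrm{Id}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Invariant Spin(7) Instantons of the Stenzel Metric in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papoulias classified the SO(5)-invariant Spin(7) instantons with structure group SO(3) on the Stenzel manifold $T^\star S^4$. The nontrivial ones form a closed interval and a half-open interval. Each interval contains exactly one Hermitian Yang-Mills (HYM) connection, and the HYM point of the first is the missing endpoint of the second. We give a short proof of this theorem. In suitable variables the instanton equation becomes $\dot w=1-\bar w^2$ for one complex function $w$, and a first integral gives all the instantons in closed form. No existence theory for singular ODEs and no comparison or blowup estimates are needed. The critical initial value, which had only been estimated, turns out to be $1/\sqrt3$.
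\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Summary}
Every HYM connection over a Calabi-Yau 4-fold is a Spin(7) instanton. Over a compact base, the converse holds on any bundle that carries an HYM connection (Lewis \cite{Lewis}). Papoulias \cite{Pap,PapThesis} showed that this fails on the Stenzel manifold $X=T^\star S^4$ by classifying the SO(5)-invariant solutions. Classifications on other cohomogeneity one 8-manifolds have followed (Alonso, Madnick, Windes \cite{AMW}; Chi, Sol\'e-Farr\'e \cite{CS}).

His result is as follows. On the trivial U(1) and SO(3) bundles the two equations have the same invariant local solutions, and only the trivial connection is global. There are two further equivariant SO(3) bundles $P_+$ and $P_-$, which agree away from the Cayley zero section. Their invariant instantons are irreducible, and form a closed interval on $P_+$ and a half-open interval on $P_-$. Each interval contains a single HYM connection, which lies in its interior. At the open end, the instantons on $P_-$ converge away from $S^4$ to the HYM connection on $P_+$, so the union of the two moduli spaces is compact. We prove all of this in Theorems \ref{Trivial} and \ref{Main}, without using any result of \cite{Pap}.

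In \cite{Pap} the family on $P_-$ is explicit, and most of the work concerns $P_+$. Local solutions come from formal power series and a fixed point argument, and they are extended over $S^4$ by the criterion of Eschenburg and Wang \cite{EW}. The global ones are then singled out by a continuity argument, a comparison principle, a trapping region and a Riccati estimate. We replace these steps with three observations.
\begin{enumerate}
\item Only the $(2,0)$-part of the curvature has to be computed. It depends on one complex function $w$, and after a change of the radial variable the instanton equation is $\dot w=1-\bar w^2$.
\item The quantity $\Im(w-w^3/3)$ is conserved, and smoothness at $S^4$ forces it to vanish. So $w$ moves on a line or on a hyperbola, and in both cases the equation integrates at once.
\item The invariant 1-forms that occur are multiples of two forms which are visibly smooth on all of $X$. This settles the extension over $S^4$.
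\end{enumerate}

Several ingredients are borrowed. The invariant ansatz, the family on $P_-$ and the treatment of the trivial bundles are those of \cite{Pap}, and the description of invariant connections goes back to Wang \cite{Wang}. The complex form of the Spin(7) equation is standard (Donaldson, Thomas \cite{DT}; Lewis \cite{Lewis}). The real and imaginary parts of $w$ are analogues of the rescaled coefficients used on $T^\star S^3$ by Oliveira \cite{Oli}. Flows of one complex scalar also arise from instantons on cylinders over coset spaces (Harland, Ivanova, Lechtenfeld, Popov \cite{HILP}). Our conservation law is the familiar one for Landau-Ginzburg solitons (Hori, Iqbal, Vafa \cite[Section 2]{HIV}). What appears to be new is that the Stenzel system has this form, and hence that the family on $P_+$ is explicit. Our comparisons with \cite{Pap} refer to its arXiv text of May 2020.

\subsection{The Stenzel Manifold}
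\subsubsection{The SO(5)-Action and a Moving Frame}
Let $X=\{z\in\mathbb C^5: z_1^2+\dots+z_5^2=1\}$. For $z=x+iy\in X$ put
\[
m=x/|x|,\qquad t=|y|=\sinh\rho,\qquad c=|x|=\cosh\rho .
\]
A prime will denote $d/d\rho$. The map $z\mapsto(m,y)$ identifies $X$ with $TS^4\cong T^\star S^4$. Let $X^*=X-S^4=\{t>0\}$.

Write $g\in\SO(5)$ in columns as $g=(m,n,f_1,f_2,f_3)$. The map
\[
\PId:=(0,\infty)\times\SO(5)\longrightarrow X^*,\qquad(\rho,g)\longmapsto c\,m+it\,n
\]
is a principal SO(3) bundle, whose structure group rotates the $f_j$. We compute with forms on $\PId$. We identify $\mathfrak{so}(3)$ with $(\R^3,\times)$ by $\hat\xi=\xi\times(\cdot)$, and $(j,k,l)$ always denotes a cyclic permutation of $(1,2,3)$. Define a 1-form $\theta$ and $\R^3$-valued 1-forms $\alpha,\beta,\gamma$ as the blocks of $g^{-1}dg$:
\begin{equation}\label{Frame}
dm=-\theta n-\sum_j\alpha_jf_j,\qquad dn=\theta m-\sum_j\beta_jf_j,\qquad df_j=\alpha_jm+\beta_jn+\sum_{i}\hat\gamma_{ij}f_i .
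\end{equation}
Then $\gamma$ is a connection on $\PId$. With $D=d+\gamma\times$, the Maurer-Cartan equation reads
\begin{equation}\label{MC}
d\theta=\sum_j\alpha_j\wedge\beta_j,\qquad D\alpha=-\theta\wedge\beta,\qquad D\beta=\theta\wedge\alpha,\qquad F_\gamma=-\tfrac12(\alpha\times\alpha+\beta\times\beta).
\end{equation}
Here $(\alpha\times\beta)_j=\alpha_k\wedge\beta_l-\alpha_l\wedge\beta_k$. The stabiliser SO(3) of a point of $X^*$ fixes $d\rho$ and $\theta$, and acts on $\alpha$ and on $\beta$ by the vector representation.

\subsubsection{The Stenzel Metric}
Set $\zeta_0=d\rho+i\theta$ and $\zeta=c\alpha+it\beta$. By (\ref{Frame}),
\[
dz=\zeta_0\,(t\,m+ic\,n)-\sum_j\zeta_jf_j ,
\]
so $\zeta_0,\dots,\zeta_3$ span the $(1,0)$-forms. Evaluating the invariant holomorphic volume form $\Omega=z_1^{-1}dz_2\wedge\dots\wedge dz_5$ at $g=1$ gives $\Omega=-i\zeta_0\wedge\zeta_1\wedge\zeta_2\wedge\zeta_3$.

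The Ricci-flat metric of Stenzel \cite{Stenzel} is the smooth K\"ahler metric on $X$ with K\"ahler form
\[
\omega=d(Q\theta)=Q'\,d\rho\wedge\theta+Q\sum_j\alpha_j\wedge\beta_j,\qquad Q=t\sqrt h,\qquad h=\sqrt{1+\tfrac23t^2}.
\]
Let $q=Q/(ct)$, which tends to $1$ as $t\to0$. Differentiating $Q^4=t^4+\frac23t^6$ gives $Q'=q^{-3}$. Hence the coframe
\begin{equation}\label{Coframe}
\eta_0=-iq^{-3/2}\zeta_0,\qquad \eta_j=q^{1/2}\zeta_j
\end{equation}
is special unitary:
\[
\omega=\omega_0+\dots+\omega_3,\quad\text{where }\ \omega_p=\tfrac i2\eta_p\wedge\bar\eta_p,\qquad\Omega=\eta_0\wedge\eta_1\wedge\eta_2\wedge\eta_3 .
\]
The Cayley form is $\Phi=\frac12\omega^2+\Re\Omega$. On the zero section $\omega$ vanishes and $\Omega$ restricts to the volume form, so $S^4$ is a Cayley submanifold.

\subsubsection{The Instanton Equations}
A connection with curvature $F$ is a \emph{Spin(7) instanton} if $\star F=-\Phi\wedge F$. It is \emph{HYM} if $F\wedge\omega^3=0$ and $F^{2,0}=0$. We apply the next statement to each Lie algebra component of $F$. Write $\eta_{pr}=\eta_p\wedge\eta_r$.

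\begin{proposition}\label{Linear}
Let $F$ be a real 2-form with $F^{2,0}=\sum_j(B_j\eta_{0j}+C_j\eta_{kl})$. Then $\star F=-\Phi\wedge F$ if and only if $F\wedge\omega^3=0$ and $B_j=-\bar C_j$ for all $j$.
\end{proposition}
\begin{proof}
Write $F=F^{2,0}+F^{0,2}+F_0+\lambda\omega$ with $F_0$ primitive of type $(1,1)$. The Hodge star is the wedge product with $\frac12\omega^2$ on the first two terms and with $-\frac12\omega^2$ on the third, and $\star\omega=\frac16\omega^3$. Therefore
\[
\star F+\Phi\wedge F=\tfrac23\lambda\omega^3+\Xi+\bar\Xi,\qquad\Xi=F^{2,0}\wedge\omega^2+\tfrac12\Omega\wedge F^{0,2}.
\]
The three terms have different types, so they must vanish separately. Since $\eta_{0j}\wedge\omega^2=\frac12\Omega\wedge\bar\eta_{kl}$ and $\eta_{kl}\wedge\omega^2=\frac12\Omega\wedge\bar\eta_{0j}$, we have
\[
\Xi=\tfrac12\Omega\wedge\sum_j\big((B_j+\bar C_j)\bar\eta_{kl}+(C_j+\bar B_j)\bar\eta_{0j}\big).\qedhere
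\]
\end{proof}

\section{Invariant Instantons on the Trivial Bundles}
\subsection{Cohomogeneity One Bundles}\label{Bundles}
Let $P\to X$ be a principal $G$-bundle with a lift of the SO(5)-action and an invariant connection. Parallel transport along the rays in the fibres of $T^\star S^4$ identifies $P$ equivariantly with the pullback of $P|_{S^4}$. Since $S^4=\SO(5)/\SO(4)$, the bundle is determined by a homomorphism $\SO(4)\to G$, up to conjugacy.

Recall that $\mathfrak{so}(4)=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$. For $G=\mathrm U(1)$ the homomorphism is therefore trivial. For $G=\SO(3)$, a nontrivial homomorphism kills one summand and maps the other isomorphically. All automorphisms of $\mathfrak{so}(3)$ are inner, so it is conjugate to the action on $\Lambda^2_+\R^4$ or on $\Lambda^2_-\R^4$. We treat the trivial homomorphism first, for both groups together.

\subsection{Explicit Solution and Nonexistence}
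\begin{theorem}\label{Trivial}
Let $G$ be $\mathrm U(1)$ or $\SO(3)$. An invariant connection on the trivial bundle $X^*\times G$ is a Spin(7) instanton if and only if it is HYM. Up to equivariant gauge transformations, these connections are $KQ^{-3}\theta$ with $K\in\mathfrak g$. The only invariant Spin(7) instanton on $X\times G$ is the trivial connection, up to gauge.
\end{theorem}
\begin{proof}
The invariant 1-forms on $X^*$ are combinations of $d\rho$ and $\theta$, with coefficients depending on $\rho$. A gauge transformation depending only on $\rho$ removes the $d\rho$ term and leaves $A=\psi(\rho)\theta$. The curvature
\[
F=\frac{\psi'}{Q'}\,\omega_0+\frac\psi Q\,(\omega_1+\omega_2+\omega_3)
\]
has type $(1,1)$. By Proposition \ref{Linear}, both equations say that $\psi'/Q'+3\psi/Q=0$, that is, $\psi=KQ^{-3}$. Then $|F|^2=12|K|^2Q^{-8}$, which is bounded near $S^4$ only if $K=0$. A global solution is thus flat, and it is trivial because $X$ is simply connected.
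\end{proof}

\section{Invariant Instantons with Structure Group SO(3): Preliminaries}
\subsection{The Bundles $P_\pm$ and their Invariant Connections}
Let $V\to X$ be the bundle with fibre $m^\perp\subset\R^5$, oriented by $(n,f_1,f_2,f_3)$. It is the pullback of $TS^4$, and it carries the connection $\nabla$ obtained by projecting $d$. By Section \ref{Bundles}, the two remaining bundles are the oriented orthonormal frame bundles $P_\pm$ of $\Lambda^2_\pm V$. Their first Pontryagin classes are $\pm2e(V)$, which take the values $\pm4$ on $S^4$. So they are nontrivial and not isomorphic, even after forgetting the action.

We scale and orient $\Lambda^2_\pm V$ so that
\[
\epsilon_j^\pm=n\wedge f_j\pm f_k\wedge f_l
\]
is a positive orthonormal frame. This frame identifies both $P_+|_{X^*}$ and $P_-|_{X^*}$ with $\PId$. The cross product identifies the adjoint bundle of $P_\pm$ with $\Lambda^2_\pm V$. From (\ref{Frame}),
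\[
\nabla\epsilon_j^\pm=(\gamma_l\mp\beta_l)\,\epsilon_k^\pm-(\gamma_k\mp\beta_k)\,\epsilon_l^\pm .
\]
Hence $\gamma\mp\beta$ is the restriction of a smooth connection on $P_\pm$.

An invariant connection on $\PId$ differs from $\gamma$, at each $\rho$, by an SO(3)-equivariant linear map $\R^2\oplus\R^3\oplus\R^3\to\R^3$. By Schur's lemma it has the form
\begin{equation}\label{Ansatz}
A=\gamma-\Lambda,\qquad\Lambda=a(\rho)\,\alpha+b(\rho)\,\beta .
\end{equation}
By (\ref{MC}), its curvature $F=F_\gamma-D\Lambda+\frac12\Lambda\times\Lambda$ satisfies
\begin{equation}\label{Curv}
-F=d\rho\wedge(a'\alpha+b'\beta)+\theta\wedge(b\alpha-a\beta)+\tfrac12(\alpha\times\alpha+\beta\times\beta-\Lambda\times\Lambda).
\end{equation}
We encode $A$ by the complex function
\begin{equation}\label{w}
w=c\,b+i\,t\,a .
\end{equation}

\subsection{Extendibility Across the Singular Orbit}
\begin{proposition}\label{Extend}
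If $A$ extends smoothly to $P_\pm$, then $w\to\pm1$ as $t\to0$. Conversely, if $w$ is a smooth function of $t^2$ up to $t=0$ and equals $\pm1$ there, then $A$ extends smoothly to $P_\pm$.
\end{proposition}
\begin{proof}
The connection extends exactly when the $\Lambda^2_\pm V$-valued form
\[
(\gamma\mp\beta)-A=a\,\alpha+(b\mp1)\,\beta
\]
does. By (\ref{Coframe}), the squared norm of this form is $3q^{-1}\big(a^2/c^2+(b\mp1)^2/t^2\big)$. If it is bounded near $S^4$, then $a$ is bounded and $b\to\pm1$, so $w\to\pm1$.

For the converse, note that $y=tn$ is a smooth section of $V$ and that $dm$ is a smooth $V$-valued 1-form on all of $X$. By (\ref{Frame}),
\[
y\wedge dm=-t\sum_j\alpha_j\,n\wedge f_j,\qquad y\wedge\nabla y=-t^2\sum_j\beta_j\,n\wedge f_j .
\]
We have $n\wedge f_j=\frac12(\epsilon_j^++\epsilon_j^-)$. Projecting to $\Lambda^2_\pm V$ therefore shows that $t\alpha$ and $t^2\beta$ are smooth on $X$. Under the hypothesis, the coefficients $a/t$ and $(b\mp1)/t^2$ are smooth functions of $t^2=|y|^2$, so they too are smooth on $X$.
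\end{proof}

\begin{proposition}\label{Rigid}
Every invariant connection on $P_\pm$ has holonomy $\SO(3)$. Two such connections are gauge equivalent only if they are equal.
\end{proposition}
\begin{proof}
Near $S^4$ we have $b\ne0$, so the term $b\,\theta\wedge\alpha$ in (\ref{Curv}) shows that the values of $F$ span $\mathfrak{so}(3)$. The holonomy is thus SO(3). Since this group has trivial centre, no nontrivial gauge transformation fixes $A$.

Suppose that $A$ and $\phi^*A$ are both invariant, where $\phi$ is a gauge transformation. For $g\in\SO(5)$ we have $(g\phi g^{-1})^*A=\phi^*A$, and hence $g\phi g^{-1}=\phi$. On a fibre over $X^*$, the map $\phi$ then commutes with the stabiliser, which acts as the whole of SO(3). So $\phi$ is the identity.
\end{proof}

\section{Invariant Instantons with Structure Group SO(3): Analysis on $\PId$}
\subsection{The Invariant ODE}
Introduce the radial variable
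\begin{equation}\label{sigma}
\sigma=\frac{h-1}{h+1}=\frac{t^2}6+O(t^4),\qquad\text{so that}\qquad t=\frac{\sqrt{6\sigma}}{1-\sigma}.
\end{equation}
It is a smooth function of $t^2$, and it maps $0\le t<\infty$ onto $0\le\sigma<1$. A dot will denote $2\sigma\,d/d\sigma$. Using $dh/dt=2t/(3h)$, we find $th\,d\sigma/dt=2\sigma$. Therefore
\begin{equation}\label{dot}
q^2ct\,\frac d{d\rho}=th\,\frac d{dt}=2\sigma\frac d{d\sigma}.
\end{equation}

\begin{proposition}\label{Reduction}
The connection (\ref{Ansatz}) is a Spin(7) instanton if and only if
\begin{equation}\label{ODE}
\dot w=1-\bar w^2 .
\end{equation}
It is HYM if and only if $w\equiv1$ or $w\equiv-1$.
\end{proposition}
\begin{proof}
The form $\star(F\wedge\omega^3)$ is an invariant section of the adjoint bundle. It vanishes because SO(3) fixes no nonzero vector in $\R^3$.

The $(1,0)$-parts of $d\rho$, $\theta$, $\alpha$, $\beta$ and $\Lambda$ are respectively
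\[
\frac{\zeta_0}2,\qquad\frac{-i\zeta_0}2,\qquad\frac\zeta{2c},\qquad\frac{-i\zeta}{2t},\qquad\frac{-iw\,\zeta}{2ct}.
\]
Substitute these in (\ref{Curv}), and use $c^2-t^2=1$ and $w'=(cb'+tb)+i(ta'+ca)$. This gives
\[
-F^{2,0}=\frac{w'}{4ct}\,(-i\zeta_0)\wedge\zeta+\frac{w^2-1}{4c^2t^2}\cdot\tfrac12\,\zeta\times\zeta .
\]
In the coframe (\ref{Coframe}), the $j$-th component of the right hand side is
\[
\frac1{4qc^2t^2}\Big(q^2ct\,w'\;\eta_{0j}+(w^2-1)\,\eta_{kl}\Big).
\]
By (\ref{dot}), the coefficient of $\eta_{0j}$ inside the bracket is $\dot w$. The first claim now follows from Proposition \ref{Linear}. The second follows because $F^{2,0}=0$ means $\dot w=w^2-1=0$.
\end{proof}

\subsection{Explicit Solution}
\begin{proposition}\label{Solve}
The solutions of (\ref{ODE}) that tend to $1$, respectively $-1$, as $\sigma\to0$ are
\begin{equation}\label{Sols}
w^+_\mu=\frac{1+\mu^2\sigma^2+2\sqrt3\,i\mu\sigma}{1-\mu^2\sigma^2}\quad(\mu\in\R),\qquad\qquad w^-_\kappa=\frac{\kappa\sigma-1}{\kappa\sigma+1}\quad(\kappa\in\R).
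\end{equation}
\end{proposition}
\begin{proof}
With $w=v+iu$, the equation reads
\[
\dot u=2uv,\qquad\dot v=1+u^2-v^2 .
\]
Substitution shows that the functions (\ref{Sols}) are solutions. Conversely, along any solution the function $W=w-w^3/3$ has real derivative $\dot W=|1-w^2|^2$. So $\Im W$ is constant. If $w\to\pm1$, the constant is zero:
\[
3\Im W=u\,(3+u^2-3v^2)=0 .
\]
The equation for $u$ is linear, so $u$ vanishes either identically or nowhere.

Suppose that $u\equiv0$, so that $\dot v=1-v^2$. Either $v\equiv1$, which is $w^+_0$, or $v$ never equals $1$. In the latter case $\xi=(1+v)/(1-v)$ satisfies $\dot\xi=2\xi$. Hence $\xi=\kappa\sigma$ for a constant $\kappa$, and $w=w^-_\kappa$.

Suppose that $u$ vanishes nowhere. Then $u^2=3(v^2-1)$, so $|v|>1$ and $\dot v=2(v^2-1)$. The function $\xi=u/\big(\sqrt3(v+1)\big)$ satisfies
\[
\dot\xi/\xi=2v-2(v-1)=2 .
\]
Hence $\xi=\mu\sigma$ for a constant $\mu$. Since $\xi^2=(v-1)/(v+1)$, we obtain $v=(1+\xi^2)/(1-\xi^2)$ and $u=2\sqrt3\,\xi/(1-\xi^2)$. That is, $w=w^+_\mu$.
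\end{proof}

\subsection{The Moduli Space}
Let $A^+_\mu$ and $A^-_\kappa$ be the connections (\ref{Ansatz}) that correspond to (\ref{Sols}) through $a=\Im w/t$ and $b=\Re w/c$. Let $\mathcal M(P_\pm)$ be the space of invariant Spin(7) instantons on $P_\pm$ modulo gauge. By Proposition \ref{Rigid} the quotient identifies nothing, and we give $\mathcal M(P_\pm)$ the $C^\infty_{\rm loc}$ topology of connections over $X$.

\begin{theorem}\label{Main}
Up to gauge, the nontrivial $\SO(5)$-invariant Spin(7) instantons on $X$ with structure group $\SO(3)$ are
\[
A^+_\mu\ \text{ on }P_+,\quad\mu\in[-1,1],\qquad\text{and}\qquad A^-_\kappa\ \text{ on }P_-,\quad\kappa\in[-1,\infty).
\]
Moreover:
\begin{enumerate}
\item They are irreducible and pairwise gauge inequivalent. The parameters give homeomorphisms $\mathcal M(P_+)\cong[-1,1]$ and $\mathcal M(P_-)\cong[-1,\infty)$.
\item The only HYM connections among them are $A^+_0$ and $A^-_0$. Thus each of $P_\pm$ carries both an HYM connection and Spin(7) instantons that are not HYM.
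\item As $\kappa\to\infty$, we have $A^-_\kappa\to A^+_0$ in $C^\infty_{\rm loc}(X^*)$. In this topology $\mathcal M(P_+)\cup\mathcal M(P_-)$ is compact. It is the union of $[-1,1]$ and $[-1,\infty]$, with $\kappa=\infty$ attached at $\mu=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Section \ref{Bundles} and Theorem \ref{Trivial}, only $P_\pm$ need be considered. By Propositions \ref{Extend}, \ref{Reduction} and \ref{Solve}, an invariant instanton on $P_+$ is given by some $w^+_\mu$, and one on $P_-$ by some $w^-_\kappa$. These functions are free of poles in $0\le\sigma<1$ exactly when $|\mu|\le1$, respectively $\kappa\ge-1$. In that case they are smooth functions of $t^2\in[0,\infty)$ with the correct value at $t=0$. By Proposition \ref{Extend} they define smooth connections over $X$, which are instantons on $X^*$ and hence on $X$. This proves the classification.

Irreducibility and inequivalence follow from Proposition \ref{Rigid}. The coefficients $a/t$ and $(b\mp1)/t^2$ are jointly smooth in $t^2$ and the parameter, so the parametrisations are continuous. Their inverses are continuous because $\mu$ and $\kappa$ are recovered from the value of $w$ at any fixed $\sigma>0$, by the formulae for $\xi$ above. This proves (1).

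The only constants in (\ref{Sols}) are $w^+_0=1$ and $w^-_0=-1$, so Proposition \ref{Reduction} gives (2).

Finally, $w^-_\kappa=(\sigma-\kappa^{-1})/(\sigma+\kappa^{-1})$ tends to $1=w^+_0$, with all derivatives, on compact subsets of $0<\sigma<1$. The two intervals, attached as in (3), therefore map continuously and injectively into the Hausdorff space of connections on $\PId$. Their union is compact, so this map is a homeomorphism onto its image.
\end{proof}

We close by translating to the parameters of \cite{Pap}. The symbols $a$, $b$ and $t$ have the same meaning there, and $P_+$, $P_-$ are called $P_{\pi_1}$, $P_{\pi_2}$. The family on $P_-$ is parametrised there by $\nu=b|_{t=\sqrt6/2}$. This equals $\sqrt{2/5}\,w^-_\kappa$ at $\sigma=3-2\sqrt2$, so it ranges over $[-2/\sqrt5,\sqrt{2/5})$, as in \cite{Pap}.

The local solutions on $P_+$ are parametrised there by $a_0=\frac{da}{dt}(0)$. By (\ref{sigma}) and (\ref{Sols}),
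\[
a_0=\mu/\sqrt3 .
\]
Propositions \ref{Extend} and \ref{Solve} thus contain local existence, uniqueness and continuous dependence for every $a_0\in\R$. In \cite{Pap} the global solutions are shown to be those with $|a_0|\le x$, for an undetermined $x\in(0,1/\ln3)$. We see that
\[
x=1/\sqrt3 .
\]
For $|\mu|>1$ the solution blows up at $\sigma=1/|\mu|$, which is exactly at $t=\sqrt{6|\mu|}/(|\mu|-1)$.

This sharpens the upper bound $\frac3{\sqrt2}(\cosh\tau-2\sinh\tau)^{-1}$ for the blowup time, obtained in \cite{Pap} for $|a_0|>1/\ln3$ with $\tau=1/(2|a_0|)$. Indeed, in that range $|\mu|>4/3$, so $\sqrt{6|\mu|}<3|\mu|/\sqrt2$, while $0<\cosh\tau-2\sinh\tau\le1-\sqrt3\,\tau<1-1/|\mu|$.

\end{document}
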